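\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title[Uniform approximation using random samples]
{Uniform approximation of mixed H\"older functions \\ using random samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:[0,1]^d\to\mathbb{R}$, $d\ge2$, be an $\alpha$-mixed H\"older function whose values are known at $n$ independent uniformly random points. With high probability, $f$ can be recovered in the uniform norm with error
$$
\mathcal{O}\big(n^{-\alpha}\log^{(d-1)(\alpha+1)}n\big),
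$$
which is the error of Smolyak's sparse grid, and no method gains more than a power of $\log\log n$. If one sample has to serve all functions in the class, as a sparse grid does, then with high probability the smallest possible error is
$$
n^{-\alpha}\exp\Big((1+o(1))\sqrt{\alpha(d-1)\log n\,\log\log n}\Big).
$$
In this second sense random points lose more than every power of $\log n$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Introduction}
Fix $d\ge2$ and $\alpha>0$, and put $r=\lfloor\alpha\rfloor+1$. Let $\Delta_{a,h}$ be the forward difference with step $h$ in the $a$-th variable. A continuous function $f:[0,1]^d\to\mathbb{R}$ is $\alpha$-mixed H\"older, written $f\in\cH$, if
$$
\Big|\Big(\prod_{a\in S}\Delta_{a,h_a}^r\Big)f(x)\Big|\le\prod_{a\in S}|h_a|^\alpha
$$
for every $S\subset\{1,\ldots,d\}$, whenever the left side is defined. The empty set gives the normalization $|f|\le1$. For $\alpha<1$ these are the usual conditions on mixed first differences, and in general $\cH$ is the H\"older--Nikol'skii class of dominating mixed smoothness $\alpha$. The benchmark for recovering such functions from samples is the sparse grid method of Smolyak \cite{Smolyak}; see \cite{DTU}.

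\begin{lemma}[Smolyak] \label{smolyak}
There are $n$ points in $[0,1]^d$, and a linear method that produces $\tilde f$ from the values of $f$ at these points, such that
$$
\|f-\tilde f\|_{L^\infty}=\mathcal{O}\big(n^{-\alpha}\log^{(d-1)(\alpha+1)}n\big)
\quad\text{uniformly over } f\in\cH.
$$
\end{lemma}

The points in Lemma \ref{smolyak} are rigidly placed, and Marshall \cite{Marshall1} asked whether random points can replace them. For $d=2$ and $\alpha\le1$, he recovered any given $f$ from $n$ uniform samples with $L^2$ error $\mathcal{O}(n^{-\alpha}\log^{2\alpha+3/2}n)$, with high probability. He later extended this to higher dimensions \cite{Marshall2}. Compared with Lemma \ref{smolyak}, his theorem has a weaker norm, extra logarithms, and a guarantee for one function at a time.

Much has since been learned about random points. For $L^2$ approximation in a large class of Hilbert spaces, logarithmic oversampling makes them as good as arbitrary linear measurements \cite{KU}, and subsampling removes the logarithm \cite{DKU}. These bounds transfer to the uniform norm \cite{KPUU}, but for $\cH$ the passage through $L^2$ costs a power of $n$. For isotropic Sobolev spaces, random points lose at most a power of $\log n$ in every $L^q$ norm, including $q=\infty$ \cite{KS,KNS}. For mixed Sobolev classes $W^\alpha_p$ measured in $L^p$, $1<p<\infty$, the optimal order was recently attained with structured points \cite{KNU,Dung2}, and least squares at random points was shown to be within logarithmic factors of it for $p>2$ \cite{Dung1}.

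These results suggest that random points never cost more than logarithms. We determine what they cost in the setting of Lemma \ref{smolyak}.

\subsection{Main results}
Throughout, $X_1,\ldots,X_n$ are independent and uniform in $[0,1]^d$. A \emph{method} is any measurable rule that produces a function $\tilde f$ from these points and the values $f(X_1),\ldots,f(X_n)$. For a single function, random samples turn out to cost nothing.

\begin{theorem} \label{thm1}
Let $n$ be sufficiently large.
\begin{enumerate}
\item[(i)] For every $\beta>0$ there is a method such that, for each $f\in\cH$,
$$
\|f-\tilde f\|_{L^\infty}\le C\,n^{-\alpha}\log^{(d-1)(\alpha+1)}n
$$
with probability at least $1-n^{-\beta}$, where $C=C(d,\alpha,\beta)$.
\item[(ii)] For every method there is an $f\in\cH$, not depending on the sample, such that
$$
\|f-\tilde f\|_{L^\infty}\ge \frac{n^{-\alpha}\log^{(d-1)(\alpha+1)}n}{(\log\log n)^{C'}}
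$$
with probability $1-\mathcal{O}(1/\log\log n)$, where $C'=C'(d,\alpha)$.
\end{enumerate}
\end{theorem}

The answer changes when the same points must work for the whole class. For given sample points, define
$$
e(X_1,\ldots,X_n):=\inf_{\text{methods}}\ \sup_{f\in\cH}\|f-\tilde f\|_{L^\infty},
$$
and put
$$
\cL(n):=\exp\sqrt{\alpha(d-1)\log n\,\log\log n}.
$$

\begin{theorem} \label{thm2}
For every $\varepsilon>0$ there is a $c>0$ such that, for all sufficiently large $n$,
$$
n^{-\alpha}\cL(n)^{1-\varepsilon}\le e(X_1,\ldots,X_n)\le n^{-\alpha}\cL(n)^{1+\varepsilon}
$$
with probability at least $1-n^{-c}$. The upper bound is attained by an explicit linear method.
\end{theorem}

Thus it takes $n\,\cL(n)^{1/\alpha+o(1)}$ random points to match the guarantee of an $n$-point sparse grid. No polylogarithmic oversampling is enough, whatever reconstruction is used.

\begin{remark} \label{rmk1}
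For integer $\alpha$, consider the functions whose derivatives of order at most $\alpha$ in each variable are bounded by one. They lie in a fixed multiple of $\cH$, so both upper bounds apply to them. The lower bound of Theorem \ref{thm2} also holds for this smaller class; see \S\ref{complete}. In particular, Theorem \ref{thm1}(i) and Theorem \ref{thm2} cover the Lipschitz case $\alpha=1$ of \cite{Marshall1}.
\end{remark}

\begin{remark}
Several tools are borrowed. Estimating the residual level by level from fresh samples goes back to \cite{WW07,Krieg}, and sampled corrections of sparse grid operators appear in \cite{KNU,Dung2}. The last step in the proof of Theorem \ref{thm1}(ii) is Le Cam's two-point method \cite{Tsybakov}, and the path count in Lemma \ref{paths} is in the spirit of extension counting in random graphs \cite{Spencer}.
\end{remark}

\section{Preliminaries}
\subsection{Notation}
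Put $L=\log_2n$ and $\ell=\log_2L$. We always assume that $n$ is large. Constants in $\lesssim$, $\asymp$ and $\mathcal{O}$ may depend on $d$ and $\alpha$, and on the parameters $\beta$ and $\delta$ where these occur. The $a$-th coordinate of a point $x$ is $x(a)$, and $\|\cdot\|_\infty$ is the supremum norm.

A \emph{shape} is a vector $s\in\mathbb{Z}_{\ge0}^d$. We write $|\cdot|$ for the $\ell^1$ norm of a vector and for the volume of a set, and $\vee$, $\wedge$ for the coordinatewise maximum and minimum. The dyadic boxes of shape $s$ have side lengths $2^{-s_1},\ldots,2^{-s_d}$ and partition the cube. The one containing $x$ is $R_s(x)$.

\subsection{Smolyak projections}
Let $\Pi_k$ be the orthogonal projection of $L^2[0,1]$ onto the functions that are polynomials of degree less than $r$ on each dyadic interval of length $2^{-k}$. Set $\Pi_k=0$ for $k<0$, and $\Pi_s=\Pi_{s_1}\otimes\cdots\otimes\Pi_{s_d}$. We need Smolyak's construction with an arbitrary integer step $w\ge1$:
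$$
\Phi^w_s:=\bigotimes_{a=1}^d\big(\Pi_{ws_a}-\Pi_{w(s_a-1)}\big),
\qquad
P^w_k:=\sum_{|s|\le k}\Phi^w_s.
$$
The operator $P_k^w$ is an orthogonal projection. Whitney's theorem \cite{DL} gives $\|g-\Pi_kg\|_\infty\lesssim\sup_{|h|\le2^{-k}}\|\Delta_h^rg\|_\infty$ for continuous $g$ on $[0,1]$. Applying it in one variable at a time, we obtain for $f\in\cH$
\begin{equation} \label{tail}
\|\Phi^w_sf\|_\infty\lesssim2^{-\alpha w(|s|-d)},
\qquad
\|f-P^w_kf\|_\infty\lesssim(k+1)^{d-1}2^{-\alpha w(k-d)},
\end{equation}
with constants independent of $w$. The combination formula \cite{WW95} reads
\begin{equation} \label{comb}
P^w_k=\sum_{k-d<|s|\le k}(-1)^{k-|s|}\binom{d-1}{k-|s|}\Pi_{ws}.
\end{equation}
Hence the kernel of $P_k^w$ satisfies
\begin{equation} \label{kernel}
|K^w_k(x,y)|\lesssim\sum_{k-d<|s|\le k}|R_{ws}(x)|^{-1}\chi_{R_{ws}(x)}(y).
\end{equation}
When $w=1$ we drop the superscript and let $V_k$ be the range of $P_k$. The range of $P^w_k$ is contained in $V_{wk}$.

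\subsection{Two sampling lemmas}
The first lemma is \cite[Theorem 1]{LM}. The second is the matrix Chernoff bound \cite{Tropp}, applied as in \cite{CDL}.

\begin{lemma}[Lugosi, Mendelson] \label{lm}
There is an absolute constant $C_0$ with the following property. Let $0<\zeta<1$ and $N\ge C_0\log(2/\zeta)$. In any finite-dimensional Euclidean space there is an estimator $\hat Z$, computed from $N$ independent copies of a random vector $Z$ with unknown covariance $\Sigma$, such that with probability at least $1-\zeta$,
$$
\|\hat Z-\E Z\|\le C_0N^{-1/2}\Big(\sqrt{\operatorname{tr}\Sigma}+\sqrt{\|\Sigma\|\log(2/\zeta)}\Big).
$$
\end{lemma}

\begin{lemma} \label{chernoff}
Let $0<\theta<1$ and $T=\sup_xK_j(x,x)$. With probability at least $1-2T\exp(-\theta^2n/(3T))$, all $g,g'\in V_j$ satisfy
$$
\Big|\frac1n\sum_{k=1}^ng(X_k)g'(X_k)-\int gg'\Big|\le\theta\|g\|_{L^2}\|g'\|_{L^2}.
$$
\end{lemma}

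\subsection{Bumps and paths}
Fix a smooth function $\psi:\mathbb{R}\to[0,1]$ that equals $1$ on $[-1/2,1/2]$ and vanishes outside $(-1,1)$. Put
$$
\psi_s(x)=\prod_{a=1}^d\psi(2^{s_a}x(a)),\qquad B_s=\prod_{a=1}^d[-2^{-s_a},2^{-s_a}].
$$

\begin{lemma} \label{bumps}
Let $F=\sum_s\sum_kc_{s,k}\psi_s(\cdot-y_{s,k})$ be a finite sum such that
$$
\sum_k|c_{s,k}|\,\chi_{B_s}(x-y_{s,k})\le2^{-\alpha|s|}\quad\text{for all $s$ and $x$}.
$$
Then $c_0F\in\cH$ for a constant $c_0=c_0(d,\alpha)>0$.
\end{lemma}

\begin{proof}
The terms of shape $s$ contribute $\lesssim2^{-\alpha|s|}\prod_{a\in S}\min\{1,2^{s_a}|h_a|\}^r$ to the mixed difference. The sum over all $s$ factors, and $\sum_{k\ge0}2^{-\alpha k}\min\{1,2^k|h|\}^r\lesssim|h|^\alpha$ because $r>\alpha$.
\end{proof}

Both lower bounds start from a peak, cancel its values at the samples by further peaks, and repeat. Fix a point $y_0$ that is not a sample, and nonnegative kernels $\kappa_0,\ldots,\kappa_{J-1}$. A \emph{path} of length $i\le J$ is a sequence $y_0,y_1,\ldots,y_i$ in which $y_1,\ldots,y_i$ are samples, consecutive points are different, and the \emph{weight}
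$$
W=\prod_{j<i}\kappa_j(y_j,y_{j+1})
$$
is positive. The path of length $0$ has weight $1$.

\begin{lemma} \label{cancel}
Suppose that no path has length $J$, and that $\kappa_i(y,y)=1$ whenever $y$ ends a path of length $i$. Then
$$
F(x):=\sum_{i<J}(-1)^i\sum_{\text{paths of length }i}W\,\kappa_i(y_i,x)
$$
vanishes at every sample.
\end{lemma}

\begin{proof}
For a sample $z$, let $W_i(z)$ be the total weight of the paths of length $i$ that end at $z$. The inner sum at $x=z$ equals $W_i(z)+W_{i+1}(z)$. The outer sum telescopes, and $W_0(z)=W_J(z)=0$.
\end{proof}

\subsection{Organization}
Theorem \ref{thm1} is proved in \S\ref{proof1}, with the upper bound in \S\S\ref{local}--\ref{upper1} and the lower bound in \S\S\ref{cascade}--\ref{lower1}. Theorem \ref{thm2} is proved in \S\ref{proof2}, with the upper bound in \S\ref{upper2} and the lower bound in \S\S\ref{peaks}--\ref{complete}. These two sections are independent. We close with a discussion in \S\ref{discussion}.

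\section{Proof of Theorem \ref{thm1}} \label{proof1}
\subsection{A local norm} \label{local}
Passing from a variance bound to a uniform bound costs a factor $\sqrt{\log n}$. We pay for it with a norm in which the Smolyak remainder is smaller by that factor.

Fix an integer $m\ge1$. For a dyadic box $Q$, let $\|g\|_Q^2=|Q|^{-1}\int_Qg^2$. For $0\le j\le m$ and $|Q|=2^{-j-u}$ with $u\ge0$, put $\omega_j(Q)=\min\{2^{u/4},\sqrt m\}$, and define
$$
\|g\|_{(j)}:=\sup_{|Q|\le2^{-j}}\frac{\|g\|_Q}{\omega_j(Q)}.
$$
Then $\|g\|_{(j)}\le2\|g\|_{(j-1)}$, and $\|g\|_Q\le\|g\|_{(j)}$ whenever $|Q|\ge2^{-j}$. If $g$ is continuous on each dyadic cube of side $2^{-m}$, then
\begin{equation} \label{sup}
\|g\|_\infty\le\sqrt m\,\|g\|_{(m)}.
\end{equation}

Let $\cQ_j$ consist of the dyadic boxes with $|Q|\le2^{-j}$ and all sides at least $2^{-j}$. There are at most $2^{d(j+1)}$ of them, and
\begin{equation} \label{finite}
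\|g\|_{(j)}\lesssim\max_{Q\in\cQ_j}\frac{\|g\|_Q}{\omega_j(Q)}\quad\text{for } g\in V_j.
\end{equation}
Indeed, enlarge the sides of $Q$ that are shorter than $2^{-j}$ to length $2^{-j}$, obtaining $Q'\in\cQ_j$. On $Q'$ the function $g$ is a polynomial of degree less than $r$ in the corresponding variables. Hence $\|g\|_Q\lesssim\|g\|_{Q'}$, while $\omega_j(Q')\le\omega_j(Q)$.

\begin{lemma} \label{remainder}
For $f\in\cH$ and $0\le j\le m$ we have $\|f-P_jf\|_{(j)}\lesssim2^{-\alpha j}m^{d-3/2}$.
\end{lemma}

\begin{proof}
Let $Q$ have shape $q$, with $|q|=j+u$. We split the sum $f-P_jf=\sum_{|s|>j}\Phi_sf$. At most $(1+u)^d$ of its shapes satisfy $s\le q$, and by \eqref{tail} they contribute $\lesssim2^{-\alpha j}(1+u)^d$ to the norm $\|\cdot\|_Q$.

Group the other shapes with $|s|=k$ according to the first index $a$ with $s_a>q_a$ and the value of $s_a$. Each group has at most $(k+1)^{d-2}$ members. For fixed $a$, the sums over different groups are orthogonal in $L^2(Q)$, as one sees by integrating in the $a$-th variable. There are at most $k$ groups for each $a$, so level $k$ contributes $\lesssim2^{-\alpha k}(k+1)^{d-3/2}$. Summing over $k>j$ gives
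$$
\|f-P_jf\|_Q\lesssim2^{-\alpha j}m^{d-3/2}2^{u/4}.
$$
By \eqref{tail}, the same bound holds with $\sqrt m$ in place of $2^{u/4}$.
\end{proof}

\subsection{Variance estimates}
Let $g$ be bounded, let $X$ be uniform in the cube, and let $Q\in\cQ_j$ have volume $2^{-j-u}$. The random function
$$
Z_Q:=g(X)K_j(\cdot,X)\big|_Q
$$
takes values in the Euclidean space $(V_j|_Q,\|\cdot\|_Q)$ and has mean $P_jg|_Q$.

\begin{lemma} \label{variance}
The covariance $\Sigma$ of $Z_Q$ satisfies
$$
\operatorname{tr}\Sigma\lesssim2^jm^{d-1}\|g\|_{(j)}^2,
\qquad
\|\Sigma\|\lesssim2^j(1+u)^{2d}\|g\|_{(j)}^2.
$$
\end{lemma}

\begin{proof}
Assume $\|g\|_{(j)}=1$, and let $s,s'$ range over the shapes with $j-d<|s|,|s'|\le j$. The box $R_s(x)\cap R_{s'}(x)$ has shape $s\vee s'$, and $|s\vee s'|\ge j-d+|s-s'|/2$. The integral of $g^2$ over this box is therefore $\lesssim2^{-j-|s-s'|/4}$. By \eqref{kernel},
$$
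\int K_j(x,y)^2g(y)^2\,dy\lesssim4^j\sum_{s,s'}2^{-j-|s-s'|/4}\lesssim2^jm^{d-1}.
$$
Averaging over $x\in Q$ gives the first claim.

Next let $\|v\|_Q=1$ and $\nu=v\chi_Q/|Q|$. The inner product of $Z_Q$ with $v$ is $g(X)P_j\nu(X)$, so we must bound $\|gP_j\nu\|_{L^2}$. On each dyadic box of shape $s$, the function $\Pi_s\nu$ is a polynomial and $g^2$ has average at most one. Hence $\|g\,\Pi_s\nu\|_{L^2}\lesssim\|\Pi_s\nu\|_{L^2}$.

Let $q$ be the shape of $Q$. In one variable, for a dyadic interval $I$ of length $2^{-q_a}$, the map $v\mapsto\Pi_{s_a}(v\chi_I/|I|)$ has norm at most $2^{q_a/2}$ from $\|\cdot\|_I$ to $L^2$. Its norm is also $\lesssim2^{s_a/2}$, by the $L^1\to L^2$ bound for $\Pi_{s_a}$. Taking tensor products gives $\|\Pi_s\nu\|_{L^2}\lesssim2^{|s\wedge q|/2}$. Since $|s\wedge q|\le j-\max\{0,|s-q|-u\}/2$, formula \eqref{comb} yields
$$
\|gP_j\nu\|_{L^2}\lesssim\sum_s2^{|s\wedge q|/2}\lesssim2^{j/2}(1+u)^d. \qedhere
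$$
\end{proof}

\subsection{Proof of Theorem \ref{thm1}(i)} \label{upper1}
Let $A$ be a large integer constant, and let $m$ be the largest integer with $A2^{m+1}m^{d-1}\le n$. Take disjoint batches of $A2^jm^{d-1}$ samples for $j=0,\ldots,m$. Put $\zeta=2^{-(2d+2\beta)m}$ and $f_{-1}=0$.

At step $j$, let $g=f-f_{j-1}$, whose values at the samples are known. For each $Q\in\cQ_j$, apply Lemma \ref{lm} to the $j$-th batch to obtain an estimate $\hat Z_Q$ of $P_jg|_Q$. Let $p_j\in V_j$ be the minimizer, of least $L^2$ norm, of
$$
\max_{Q\in\cQ_j}\frac{\|p_j-\hat Z_Q\|_Q}{\omega_j(Q)},
$$
and set $f_j=f_{j-1}+p_j$. The output is $\tilde f=f_m$.

The $j$-th batch is independent of $g$. We use Lemma \ref{variance}, the inequality $\|\Sigma\|\le\operatorname{tr}\Sigma$, and $\log(2/\zeta)\lesssim m\le m^{d-1}$. Except with probability $\zeta$,
$$
\|\hat Z_Q-P_jg\|_Q\lesssim A^{-1/2}\min\{(1+u)^d,\sqrt m\}\,\|g\|_{(j)}
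\lesssim A^{-1/2}\omega_j(Q)\|g\|_{(j)},
$$
with constants independent of $A$. This holds for all $j$ and $Q$ with probability at least $1-(m+1)2^{d(m+1)}\zeta\ge1-n^{-\beta}$.

On that event, comparing $p_j$ with the competitor $P_jg$ and using \eqref{finite} gives $\|p_j-P_jg\|_{(j)}\lesssim A^{-1/2}\|g\|_{(j)}$. Since $f_{j-1}\in V_j$, we have
$$
f-f_j=(f-P_jf)+(P_jg-p_j).
$$
If $A$ is large enough, Lemma \ref{remainder} therefore gives
$$
\|f-f_j\|_{(j)}\le C2^{-\alpha j}m^{d-3/2}+2^{-\alpha-1}\|f-f_{j-1}\|_{(j-1)}
$$
for $j\ge1$, and $\|f-f_0\|_{(0)}\lesssim m^{d-3/2}$. By induction, $\|f-f_m\|_{(m)}\lesssim2^{-\alpha m}m^{d-3/2}$. Now \eqref{sup} yields $\|f-\tilde f\|_\infty\lesssim2^{-\alpha m}m^{d-1}$, and $2^m\asymp n/L^{d-1}$. \qed

\subsection{A short cascade} \label{cascade}
For the lower bound we build a family of functions $f_c$ that does not depend on the sample. We then show that a small change of the coefficient vector $c$ can create a high peak without changing the data. Put
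$$
J=\lceil4d\ell\rceil,\qquad w=\lceil\ell^3\rceil,\qquad M=\Big\lfloor\frac{L}{4dwJ}\Big\rfloor\asymp\frac{L}{\ell^4},\qquad D=M^{d-1}.
$$
Define the integer $m_0$ by $D/(2\ell^3)<n2^{-m_0}\le D/\ell^3$, and let $m_i=m_0+i$. For $0\le i\le J$, let $\cS_i$ be the set of the $D$ shapes with
$$
|s|=m_i,\qquad s_a/w\in\{(J-i)M+1,\ldots,(J-i)M+M\}\quad\text{for } a<d.
$$
All these shapes have $s_d\ge L/2$, and $s_d$ takes at most $dM$ values on each $\cS_i$. If $s\in\cS_i$ and $s'\in\cS_{i+1}$, then
\begin{equation} \label{nested}
s'_a\le s_a-w\quad\text{for } a<d,\qquad s'_d\ge s_d+w.
\end{equation}
Put $\eta_i=\max_{s\in\cS_i}2^{-s_d}$.

Let $e_d$ be the last coordinate vector. We give a common coefficient to the bumps that share their last factor:
$$
\varphi_{i,b,k}:=\sum_{s\in\cS_i,\ s_d=b}\psi_s(\cdot-k2^{-b}e_d),
\qquad
f_c:=\frac{c_0}{3}\sum_{i,b,k}c_{i,b,k}\,2^{-\alpha m_i}\varphi_{i,b,k},
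$$
where $0\le k\le2^b$. By Lemma \ref{bumps}, $f_c\in\cH$ whenever $\|c\|_\infty\le1$. Put $H=c_0D2^{-\alpha m_0}/6$, so that
\begin{equation} \label{height}
H\asymp n^{-\alpha}D^{\alpha+1}\ell^{-3\alpha}\asymp n^{-\alpha}L^{(d-1)(\alpha+1)}\ell^{-4(d-1)(\alpha+1)-3\alpha}.
\end{equation}

\begin{lemma} \label{shift}
Let $y_0=\xi e_d$ with $0<\xi<1$. With probability $1-\mathcal{O}(1/\ell)$, there is a vector $v$ such that
$$
\|v\|_\infty\le\tfrac12,\qquad\|v\|_{\ell^2}^2\le2dM,\qquad f_v(y_0)=H,
$$
and $f_v$ vanishes at all samples. Every $\varphi_{i,b,k}$ that occurs in $f_v$ is supported where $|x(d)-\xi|\le2Jn^{-1/2}$.
\end{lemma}

\begin{proof}
For a point $y$ and a shape $s$, let $y^s$ be a multiple $k2^{-s_d}e_d$ whose last coordinate is nearest to $y(d)$. Define
$$
\kappa_i(y,x)=\frac1D\sum_{s\in\cS_i}\psi_s(x-y^s).
$$
We call the sets $y^s+B_s$, $s\in\cS_i$, the $i$-boxes of $y$. They lie in the slab $|x(d)-y(d)|\le3\eta_i/2$. Any two of them meet in at most a fraction $2^{-w}$ of their common volume $2^{d-m_i}$.

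Let $Y_0=\{y_0\}$. Given $Y_i$, let $U_i$ be the union of the $i$-boxes of its points, and let $Y_{i+1}$ be the set of samples in $U_i\setminus(U_0\cup\cdots\cup U_{i-1})$. By \eqref{nested}, $\kappa_i(y,y)=1$ for $y\in Y_i$. With $\gamma=2^{d+1}/\ell$, call step $i$ \emph{regular} if the following hold.
\begin{enumerate}
\item[(a)] $\#Y_{i+1}\le\gamma D^22^{-i}\,\#Y_i$.
\item[(b)] Each point of $Y_{i+1}$ lies in only one of the boxes that form $U_i$.
\item[(c)] The last coordinate of each point of $Y_{i+1}$ differs by more than $3\eta_{i+1}$ from that of every other point of $Y_0\cup\cdots\cup Y_{i+1}$.
\end{enumerate}

Condition on $Y_1,\ldots,Y_i$, and suppose that the earlier steps are regular. These sets then contain $2^{\mathcal{O}(\ell^2)}$ points. The remaining samples are independent and uniform on the complement of $U_0\cup\cdots\cup U_{i-1}$, with density at most $2$. Thus
$$
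\E\,\#Y_{i+1}\le2nD2^{d-m_i}\#Y_i\le\ell^{-2}\gamma D^22^{-i}\,\#Y_i,
$$
so (a) fails with probability at most $\ell^{-2}$. The expected number of points violating (b) is at most $2^{\mathcal{O}(\ell^2)-w}$. By \eqref{nested}, the part of an $i$-box where $x(d)$ is within $3\eta_{i+1}$ of a given number is at most a fraction $3\cdot2^{-w}$ of the box. So the expected number of pairs violating (c) is also at most $2^{\mathcal{O}(\ell^2)-w}$. Hence the steps $0,\ldots,J-1$ are all regular with probability $1-\mathcal{O}(1/\ell)$.

Assume that they are. By (a),
$$
\#Y_i\le\gamma^iD^{2i}2^{-i(i-1)/2},
$$
and so $Y_J$ is empty. By (c), the $i$-boxes of $y\in Y_i$ contain no other point of $Y_0\cup\cdots\cup Y_i$, and they are disjoint from the $i$-boxes of the other points of $Y_i$. Consequently every path of length $i$ ends in $Y_i$ and is determined by its endpoint. By (b), its weight is at most $D^{-i}$. The function $F$ of Lemma \ref{cancel} vanishes at the samples, and $F(y_0)=1$.

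Finally, $D\kappa_i(y,\cdot)$ is a sum of at most $dM$ of the functions $\varphi_{i,b,k}$, and different points of $Y_i$ use different ones. Therefore $HF=f_v$, where for each $i$ the vector $v$ has at most $dM\,\#Y_i$ nonzero entries, each of size at most $2^{\alpha i}D^{-i}/2$. It follows that $\|v\|_\infty\le1/2$ and
$$
\|v\|_{\ell^2}^2\le dM\sum_{i\ge0}(4^\alpha\gamma)^i\le2dM.
$$
The statement about supports holds because $\eta_i\le n^{-1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}(ii)} \label{lower1}
Choose the entries of $c$ independently of each other and of the sample, with density $p(t)=\cos^2(\pi t/2)$ on $[-1,1]$. Since $\|(\sqrt p)'\|_{L^2}^2=\pi^2/4$, we have
\begin{equation} \label{affinity}
\int\sqrt{p(t)p(t+h)}\,dt\ge1-\frac{\pi^2h^2}{8}\ge e^{-2h^2}\quad\text{for } |h|\le\tfrac12.
\end{equation}
Apply Lemma \ref{shift} with $\xi=\nu n^{-1/4}$ for each integer $1\le\nu<n^{1/4}$. By Markov's inequality, with probability $1-\mathcal{O}(1/\ell)$ it succeeds for at least half of these $\nu$. Fix such a sample. The resulting vectors $v_\nu$ have disjoint supports, and so do the functions $f_{v_\nu}$.

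Let $p_\nu$ be the joint density of the entries of $c$ on the support of $v_\nu$, and put $q_\nu(z)=\min\{p_\nu(z),p_\nu(z+v_\nu)\}$. By Cauchy--Schwarz and \eqref{affinity},
$$
\pi_\nu:=\int q_\nu\ge\frac12\Big(\int\sqrt{p_\nu(z)p_\nu(z+v_\nu)}\,dz\Big)^2\ge\frac12e^{-8dM}=n^{-o(1)}.
$$
We have $p_\nu\ge\frac12q_\nu+\frac12q_\nu(\cdot-v_\nu)$. So this block of entries can be generated as follows. With probability $\pi_\nu$, draw $z$ from $q_\nu/\pi_\nu$ and toss a fair coin to choose between $z$ and $z+v_\nu$. Otherwise, draw from the normalized remainder.

Suppose that $N$ blocks use a coin, and condition on everything except the coins. The $2^N$ possible functions $f_c$ give the same data, and any two of them are at least $H$ apart in the uniform norm. Hence a method has error less than $H/2$ with probability at most
$$
\E\,2^{-N}=\prod_\nu(1-\pi_\nu/2)\le\exp(-n^{1/5}).
$$
Averaged over $c$ and the sample, the probability of an error less than $H/2$ is thus $\mathcal{O}(1/\ell)$. The same bound holds for some fixed $c$, and \eqref{height} completes the proof. \qed

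\section{Proof of Theorem \ref{thm2}} \label{proof2}
Put $\Theta=\sqrt{\alpha(d-1)L\ell}$, so that $2^\Theta=\cL(n)^{1+o(1)}$. The parameters $w,M,D,J,m_i$ and the sets $\cS_i$ are chosen anew in this section.

\subsection{The upper bound} \label{upper2}
Let $w=\lceil\sqrt L\rceil$. With probability at least $1-1/n$, the sample has the following two properties.
\begin{enumerate}
\item[(a)] Every dyadic box $R$ with $|R|\ge2^w/n$ contains at most $2n|R|$ samples.
\item[(b)] For every $j\le L-w$, the inequality of Lemma \ref{chernoff} holds with $\theta=L^d(2^j/n)^{1/2}$.
\end{enumerate}
The first follows from the scalar Chernoff bound. The second follows from $K_j(x,x)\lesssim2^j(j+1)^{d-1}$. Fix such a sample.

For $wk\le L-w$, define the sampled Smolyak operator
$$
\hat P^w_kg=\frac1n\sum_{j=1}^nK_k^w(\cdot,X_j)\,g(X_j).
$$
By \eqref{kernel} and (a), there is a constant $C_1\ge1$ such that, in the supremum norm,
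$$
\|P^w_k-\hat P^w_k\|\le\Lambda:=C_1L^{(d-1)/2}
$$
for all such $k$. This is the purpose of the large step $w$: with $w=1$, the bound would be of order $L^{d-1}$. Now set
$$
\lambda=\frac{\log_2\Lambda}{\alpha},\qquad\tau=\sqrt{2\lambda L}+w,\qquad\tau_i=\max\{\tau-i\lambda,w\},\qquad k_i=\Big\lfloor\frac{L-\tau_i}{w}\Big\rfloor.
$$
Write $S_i=P^w_{k_i}$, $\hat S_i=\hat P^w_{k_i}$ and $E_i=S_i-\hat S_i$. Let $i_*=\lceil\tau/\lambda\rceil$ and $I=i_*+\lceil\alpha L\rceil$. The method is
$$
\tilde f:=\sum_{i=0}^IE_0\cdots E_{i-1}\hat S_if,
$$
which is a linear function of the data. Iterating $f=\hat S_if+(f-S_if)+E_if$ gives
\begin{equation} \label{expansion}
f-\tilde f=\sum_{i=0}^IE_0\cdots E_{i-1}(f-S_if)+E_0\cdots E_If.
\end{equation}
By \eqref{tail}, every $f\in\cH$ satisfies $\|f-S_if\|_\infty\le n^{-\alpha}2^{\alpha\tau_i+\mathcal{O}(w)}$. For $i\le i_*$, the $i$-th term of \eqref{expansion} is therefore at most
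$$
\Lambda^in^{-\alpha}2^{\alpha\tau_i+\mathcal{O}(w)}\le n^{-\alpha}2^{\alpha\tau+\mathcal{O}(w)}.
$$

For the later terms we use contraction in $L^2$. The operator $E_j$ maps into $V_{wk_j}$, and these spaces increase with $j$. By (b),
$$
\|E_{j-1}g\|_{L^2}\le\theta_j\|g\|_{L^2}\quad\text{for } g\in V_{wk_j},
\qquad\theta_j:=L^d2^{-\tau_j/2}\le\tfrac12.
$$
Since $\lambda\asymp\ell$ and $\ell i_*\asymp\sqrt{L\ell}$, we have
$$
\sum_{j=1}^{i_*}\tau_j\ge\frac{(\tau-\lambda)^2}{2\lambda}\ge L+\frac w2\sqrt{\frac{2L}{\lambda}}\ge L+2d\ell i_*.
$$
Hence $\theta_1\cdots\theta_{i_*}\le n^{-1/2}$. On $V_{wk_0}$ we also have $\|g\|_\infty\le\sqrt n\,\|g\|_{L^2}$, because the diagonal of its kernel is at most $n$. So for every bounded $g$ and $i\ge i_*$,
$$
\|E_0\cdots E_ig\|_\infty\le\sqrt n\,\theta_1\cdots\theta_i\,\|E_ig\|_{L^2}\le2^{-(i-i_*)}\Lambda\|g\|_\infty.
$$
As $\tau_i=w$ for $i>i_*$, the remaining terms of \eqref{expansion} sum to at most $n^{-\alpha}2^{\mathcal{O}(w)}$. Finally, $\alpha\tau=\Theta+\mathcal{O}(\sqrt L)$, and we conclude that
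$$
\sup_{f\in\cH}\|f-\tilde f\|_\infty\le n^{-\alpha}2^{\Theta+\mathcal{O}(\sqrt L)}.
$$

\subsection{Alternating peaks} \label{peaks}
For the lower bound, we construct a function that vanishes at the samples and equals one at the center $y_0$ of the cube. Fix $0<\delta<1/20$ and put
$$
w=\lceil\ell\sqrt L\rceil,\qquad M=\Big\lfloor\frac{\delta L}{dw}\Big\rfloor,\qquad D=M^{d-1},\qquad\lambda=\frac{\log_2D}{\alpha},
$$
$$
\tau=\sqrt{2(1-8\delta)\lambda L},\qquad J=\lceil3\tau/\lambda\rceil,\qquad m_i=\lceil L-\tau+i\lambda\rceil.
$$
Since $\log_2D=(\frac12+o(1))(d-1)\ell$, we have
\begin{equation} \label{tau}
\alpha\tau=\big(\sqrt{1-8\delta}+o(1)\big)\Theta,\qquad J\asymp\sqrt{L/\ell}.
\end{equation}

Let $a_i=1$ for even $i$ and $a_i=2$ for odd $i$. Let $\cS_i$ be the set of the $D$ shapes with
$$
|s|=m_i,\qquad s_a\in\{w,2w,\ldots,Mw\}\quad\text{for } a\ne a_i.
$$
For $s\in\cS_i$, the box $B_s$ has half-width at most $\eta:=n^{-1+\delta}$ in direction $a_i$, and at least $n^{-\delta}$ in every other direction. Define
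$$
\kappa_i(y,x)=\frac1D\sum_{s\in\cS_i}\psi_s(x-y),\qquad\mu_i(y,x)=\sum_{s\in\cS_i}\chi_{B_s}(x-y).
$$
Then $\kappa_i(y,y)=1$ and $\kappa_i\le\mu_i/D$. Step $i$ of a path moves coordinate $a_i$ by at most $\eta$, but leaves coordinate $a_{i+1}$ almost free.

The number of ways to take step $i$ is controlled by $t_i:=2^{d+1}Dn2^{-m_i}$. Let $p=\lfloor w/\log_2D\rfloor-1\asymp\sqrt L$. For different $s,s'\in\cS_i$ we have $|B_s\cap B_{s'}|\le2^{-w}|B_s|$. Also $\mu_i^p\le\mu_i$ outside such intersections, $\mu_i^p\le D^p$ everywhere, and $D^{p+1}\le2^w$. Therefore
\begin{equation} \label{step}
n\int\mu_i(y,x)\,dx\le n\int\mu_i(y,x)^p\,dx\le t_i.
\end{equation}
For an interval $I$ of length at most $6\eta$, the lower bound on the half-widths gives
\begin{equation} \label{hit}
n\int\mu_i(y,x)\,\chi_I(x(a_{i+1}))\,dx\le6n^{-1+2\delta}t_i.
\end{equation}
Finally, $\log_2t_i=\tau-i\lambda+\mathcal{O}(\ell)$ and $J\ell=o(L)$. The positive terms of the sequence $\tau-i\lambda$ add up to $\tau^2/(2\lambda)+o(L)$, and its first $J$ terms add up to $-3\tau^2/(2\lambda)+o(L)$. Hence
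\begin{equation} \label{products}
t_jt_{j+1}\cdots t_{i-1}\le n^{1-7\delta}\quad\text{for } 0\le j<i\le J,
\qquad t_0\cdots t_{J-1}\le n^{-1}.
\end{equation}

\subsection{Counting paths}
By \eqref{products}, the number of paths may grow to almost $n$ before the process dies out. Different paths can therefore meet, and we need to show that not too many meet in one place.

\begin{lemma} \label{paths}
Let $\rho=\lceil1/\delta\rceil$. With probability at least $1-n^{-\delta}$, the following hold.
\begin{enumerate}
\item[(a)] Every path $y_0,\ldots,y_i$ satisfies $|y_i(a_i)-y_j(a_i)|>3\eta$ for all $j<i$.
\item[(b)] No path has length $J$.
\item[(c)] Every path of length $i$ has weight at most $n^{1/p}D^{-i}$.
\item[(d)] For each $i$ and each interval $I$ of length $2\eta$, at most $4\rho$ points $y$ with $y(a_i)\in I$ are endpoints of paths of length $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
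For $G\ge0$, the expected sum of $G$ over all $k$-tuples of distinct samples is at most $n^k\int G$. We evaluate such integrals from the last point to the first, using \eqref{step} and \eqref{hit}. Consider a sequence of distinct samples that starts from a given point, takes the steps $j,\ldots,i-1$, and ends with its coordinate $a_i$ in a prescribed interval of length at most $6\eta$. The interval may depend on the earlier points. By \eqref{products}, such a sequence contributes a factor of at most
\begin{equation} \label{ear}
6n^{-1+2\delta}\,t_j\cdots t_{i-1}\le6n^{-5\delta}.
\end{equation}

If a path has $y_{k+1}=y_j$ with $j<k$, then $|y_k(a_k)-y_j(a_k)|\le\eta$, so its initial segment of length $k$ violates (a). Thus a shortest path violating (a) has distinct points. By \eqref{ear}, (a) fails with probability at most $6J^2n^{-5\delta}$. If (a) holds, then all paths have distinct points.

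The expected number of paths of length $J$ with distinct points is at most $n^{-1}$, which gives (b). The expected sum of $\prod_{j<i}\mu_j(y_j,y_{j+1})^p$ over the paths of length $i\ge1$ with distinct points is at most $n^{1-7\delta}$. By Markov's inequality, all these products are at most $n$, except with probability $Jn^{-7\delta}$. This gives (c).

For (d), we first note a consequence of (a). For $a\in\{1,2\}$, a path contains at most two points whose $a$-th coordinates lie in a given interval of length $2\eta$. Indeed, if $a_k=a$, then $y_k(a)$ and $y_{k+1}(a)$ are both more than $2\eta$ away from $y_j(a)$ for every $j<k$.

Now fix $i\ge1$ and one of the at most $n$ intervals $I=[2k\eta,2(k+1)\eta]$ that cover $[0,1]$. Suppose that (a) holds and that more than $2\rho$ endpoints of paths of length $i$ satisfy $y(a_i)\in I$. Mark $y_0$, and repeat the following $\rho$ times. Choose an unmarked endpoint of this kind and a path of length $i$ leading to it, and mark the points of that path that come after its last marked point. Each round marks at most two points with $y(a_i)\in I$, so all $\rho$ rounds can be carried out.

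This produces $\rho$ disjoint sequences of distinct samples, each of the kind estimated in \eqref{ear}. Each starts from one of at most $1+\rho J$ previously marked points, at one of at most $J$ steps. The probability that such a configuration exists for some $i$ and $I$ is at most
$$
Jn\big(6J(1+\rho J)n^{-5\delta}\big)^\rho\le n^{-3}.
$$
Two of the intervals $I$ cover the part of any interval of length $2\eta$ that lies in $[0,1]$. This proves (d). The four failure probabilities add up to at most $n^{-\delta}$.
\end{proof}

\subsection{The lower bound} \label{complete}
Assume the conclusions of Lemma \ref{paths}, and let $F$ be the function of Lemma \ref{cancel}. By (b), it vanishes at all samples. By (a), the paths of positive length contribute nothing at $y_0$, so $F(y_0)=1$.

The levels $m_i$ are distinct, so each shape occurs for only one $i$. Fix $s\in\cS_i$ and a point $x$. A path of length $i$ with $x-y_i\in B_s$ satisfies $|y_i(a_i)-x(a_i)|\le\eta$. By (d), there are at most $4\rho$ choices for $y_i$. Given $y_i$, there are at most $4\rho$ choices for $y_{i-1}$, for the same reason, and so on. Thus there are at most $(4\rho)^i$ such paths.

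By (c), the coefficients of the bumps of shape $s$ whose boxes contain $x$ have total absolute value at most $(4\rho)^in^{1/p}D^{-i}$. Since $2^{\alpha m_i}\le2^\alpha n^\alpha2^{-\alpha\tau}D^i$, this is at most $\Gamma2^{-\alpha|s|}$, where
$$
\Gamma:=2^\alpha(4\rho)^Jn^{1/p}\,n^\alpha2^{-\alpha\tau}=n^\alpha2^{-\alpha\tau+\mathcal{O}(\sqrt L)}.
$$
By Lemma \ref{bumps}, the two functions $\pm c_0F/\Gamma$ belong to $\cH$. They give the same data, so
$$
e(X_1,\ldots,X_n)\ge c_0/\Gamma=n^{-\alpha}2^{\alpha\tau-\mathcal{O}(\sqrt L)}.
$$
In view of \eqref{tau}, choosing $\delta$ small in terms of $\varepsilon$ completes the proof of Theorem \ref{thm2}. \qed

For Remark \ref{rmk1}, let $\alpha$ be an integer. The terms of one shape contribute $\mathcal{O}(1)$ to any derivative of $F/\Gamma$ of order at most $\alpha$ in each variable. Only $JD\le L^d$ shapes occur, so a further division by $\mathcal{O}(L^d)$ makes all these derivatives at most one. This does not affect the bound.

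\section{Discussion} \label{discussion}
\subsection{Illustration}
The two halves of \S\ref{proof2} rest on the same balance, which we summarize informally. A peak at a point can be assembled from $D\approx(\log n)^{(d-1)/2}$ bumps of well-separated shapes. Typical samples see only one of these bumps, so they see the peak at $1/D$ of its height. Cancelling those values by new peaks lowers the height by another factor of $D$. Lower peaks may be narrower at the same smoothness, so if the first bumps contain $t$ samples each, the later ones contain $tD^{-1/\alpha}$, $tD^{-2/\alpha},\ldots$ samples.

The cancellation can be completed as long as it does not exhaust the sample, that is, as long as
$$
\log t+\log(tD^{-1/\alpha})+\log(tD^{-2/\alpha})+\cdots\approx\frac{\alpha\log^2t}{2\log D}
$$
stays below $\log n$, the sum being over the positive terms. At the threshold, the first peak has height $(t/n)^\alpha=n^{-\alpha}\cL(n)^{1+o(1)}$. Beyond it, the errors of the method of \S\ref{upper2} spread over the whole cube, where $L^2$ estimates remove them. The function produced in this way is tailored to the sample, which is why Theorem \ref{thm1} is not contradicted.

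\subsection{Discussion}
The two parts of Theorem \ref{thm1} determine the exponent of $\log n$, but leave a gap of a power of $\log\log n$, which we have not closed. The method of \S\ref{upper1} is nonlinear, and we have not tried to make it fast. It would be useful to know whether a single pass of the randomized Kaczmarz iteration, as used in \cite{Marshall1}, can attain the same uniform error.

Both lower bounds use the independence and uniformity of the samples, and they say nothing about dependent random designs. A natural question is which geometric property of a point set, shared by sparse grids but not by random points, decides whether it recovers all of $\cH$ within logarithmic factors of $n^{-\alpha}$.

\end{document}
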